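# Sharp Uniform Rates for the 2D Navier–Stokes Equations with Vanishing Vertical Viscosity and Finite-Enstrophy Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the incompressible Navier–Stokes equations in a half-plane with a no-slip wall, horizontal viscosity one and vertical viscosity $\varepsilon^2$. For $H^4$ no-slip data, Chen, Wang and Zhang proved that the limiting flow and its leading boundary layer approximate the velocity to order $\varepsilon$ in $L^\infty$ on any finite time interval. We determine the exact order of this error on bounded sets of $H^s$, for every $s\ge0$. It is $\varepsilon^{s-1/2}$ for $1\le s<3/2$, $\varepsilon\sqrt{\log(1/\varepsilon)}$ for $s=3/2$, and $\varepsilon$ for $s>3/2$. For $s<1$ there is no bound. The rate $\varepsilon$ also holds for all $H^1$ data with bounded vorticity. The data may be large and need not satisfy the no-slip condition.

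## 1. Introduction

### 1.1 Background and the limiting problem

In models of large-scale flows, momentum diffuses much more slowly in the vertical direction than in the horizontal one. Removing the vertical diffusion changes the boundary condition that the fluid can satisfy, and a thin layer forms at the wall. We ask how regular the initial velocity must be for this layer to describe the flow pointwise.

Let $\Omega=\mathbb R\times(0,\infty)$. The velocity $u=u^\varepsilon$ solves
$$
\partial_tu+u\cdot\nabla u+\nabla p^\varepsilon-\partial_x^2u-\varepsilon^2\partial_y^2u=0,\quad \operatorname{div}u=0,\quad u|_{y=0}=0,\quad u(0)=\tilde u. \tag{1.1}
$$
The limiting flow solves
$$
\partial_tU+U\cdot\nabla U+\nabla P-\partial_x^2U=0,\quad \operatorname{div}U=0,\quad U_2|_{y=0}=0,\quad U(0)=\tilde u. \tag{1.2}
$$
Its slip velocity $a=U_1|_{y=0}$ is in general nonzero.

### 1.2 Related results on vanishing viscosity limits and boundary layers

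When both viscosities vanish, the classical justifications of Prandtl's expansion require analytic data [11] or vorticity supported away from the wall [8]. A fixed horizontal viscosity allows a Sobolev theory. Liang, Zhang and Zhu [7] proved global well-posedness of the limiting equation in the plane when $\tilde u,\partial_y\tilde u\in L^2$. For sufficiently smooth data, the corrected limit in $L^\infty$ was established by Liu and Wang in three dimensions (see [3, §1.2]) and by Tao [12] in two. Symmetric flows are treated in [5].

Two recent papers lower the regularity. Cao and Guo [2] take $H^2$ data in a periodic channel. They prove convergence in $L^p$ for $p<\infty$, with rate $\varepsilon^{1/4}$ in $L^2$. The closest work is that of Chen, Wang and Zhang [3, Theorem 1.3]. For $\tilde u\in H^4\cap H_0^1$ they obtain the uniform error $O(\varepsilon)$ for the leading approximation and $O(\varepsilon^{3/2})$ for a higher-order expansion. We find the optimal form of their leading-order estimate.

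### 1.3 The boundary layer and the initial corner

Put $z=y/\varepsilon$. The layer profile $b(x,z,t)$ solves
$$
\begin{gathered}
b_t-b_{xx}-b_{zz}+N=0,\qquad N:=(a+b)b_x+a_xb-\Big(za_x+\int_0^zb_x\,dz'\Big)b_z,\\
b|_{z=0}=-a,\qquad b|_{z=\infty}=0,\qquad b|_{t=0}=0.
\end{gathered}\tag{1.3}
$$
We allow $a(0)\ne0$. The layer then has amplitude of order one from the start, as for the Prandtl equation with incompatible data [1]. We therefore measure its decay in the corner variable $\theta=z/\sqrt t$. The object of study is
$$
D=u-U-Be_1,\qquad B(x,y,t)=b(x,y/\varepsilon,t),\qquad e_1=(1,0).
$$

### Notation

- $\|\cdot\|_r$ is the spatial $L^r$ norm and $\|\cdot\|=\|\cdot\|_2$. Norms of $b$ are taken in $(x,z)$, and norms of $B$ in $(x,y)$.
- In $L^p_xL^q_y$ the inner norm is in $y$. We set $X=L^2_xL^\infty_y$.
- $\Lambda=|\partial_x|$, $\Delta_\varepsilon=\partial_x^2+\varepsilon^2\partial_y^2$, $\nabla_\varepsilon=(\partial_x,\varepsilon\partial_y)$, $\nabla^\perp=(\partial_y,-\partial_x)$, and $\omega=\partial_xU_2-\partial_yU_1$.
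- $\mathcal G_t(y)$ is the kernel of $e^{\varepsilon^2t\partial_y^2}$.
- $L^2_\sigma$ is the space of divergence-free $L^2$ fields tangent to the wall. Vector fields are extended to $\mathbb R^2$ with the first component even and the second odd in $y$. Tensors are extended accordingly.
- Constants in $\lesssim$ depend only on $T$, on a bound $R$ for $\|\tilde u\|_{H^1}$, and on fixed auxiliary exponents. They do not depend on $\varepsilon$ or on the exponents $p,q$ of Theorem 1.2.

### 1.4 Main results

**Proposition 1.1.** *For $\tilde u\in H^1\cap L^2_\sigma$, problems (1.1), (1.2) and (1.3) have global solutions. They are unique in the Leray class, in the class $U\in L^\infty_tH^1$, $\partial_xU\in L^2_tH^1$, and in the class (3.6), respectively.*

The assertion about $u$ is classical. The other two are treated in Section 3.

**Theorem 1.2 (Pointwise vanishing vertical viscosity limit).** *Given $T,R>0$, there are $C,\varepsilon_0>0$ with the following property. Let $\tilde u\in H^1\cap L^2_\sigma$, $\|\tilde u\|_{H^1}\le R$ and $0<\varepsilon\le\varepsilon_0$. Then $\sup_{0\le t\le T}\|D(t)\|_{L^2}\le C\varepsilon$, and*
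$$
\sup_{0\le t\le T}\|D(t)\|_{L^\infty}\le C\varepsilon^{1-1/q}\big(1+\|\operatorname{curl}\tilde u\|_{L^p_xL^q_y}\big) \tag{1.4}
$$
*whenever $2\le q\le\infty$, $1\le p\le\infty$ and $1/p+1/q\le1$.*

Thus every $H^1$ datum has uniform error $O(\varepsilon^{1/2})$, although the datum itself may be unbounded. Bounded vorticity gives $O(\varepsilon)$.

For $s\ge0$, let $\mathcal E_s(\varepsilon)$ be the supremum of $\sup_{t\le T}\|D(t)\|_{L^\infty}$ over all $\tilde u\in H^1\cap L^2_\sigma$ with $\|\tilde u\|_{H^s}\le R$.

**Theorem 1.3 (Exact rates).** *Fix $T,R>0$. For all sufficiently small $\varepsilon$,*
$$
\mathcal E_s(\varepsilon)=\infty\quad(0\le s<1),\qquad
\mathcal E_s(\varepsilon)\asymp
\begin{cases}
\varepsilon^{s-1/2},&1\le s<3/2,\\
\varepsilon\sqrt{\log(1/\varepsilon)},&s=3/2,\\
\varepsilon,&s>3/2.
\end{cases}
$$
*The lower bounds persist for smooth no-slip data. The exponent in (1.4) is optimal for every $q$.*

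**Remark 1.4.** The hypothesis $\tilde u\in H^4\cap H^1_0$ for the $O(\varepsilon)$ estimate in [3] is thus replaced by $\tilde u\in H^s$ with $s>3/2$, and this range cannot be enlarged. The lower bound for $s>3/2$ is due to [3]. We do not treat the higher-order expansion of [3], whose profiles need more regularity than we assume.

### 1.5 Main ideas

The proof in [3] differentiates the error equation and uses Sobolev embedding. Here the error equation is not differentiated. One energy estimate gives $D=O(\varepsilon)$ in $L^2$. The tangential velocity is then treated as a scalar transported by $u$. Nash's argument [10] bounds its fundamental solution without using derivatives of the drift, and a second bound on the vertical marginal lets us measure sources in $L^2_xL^q_y$.

Three correctors bring the sources into this form. One removes $\varepsilon^2\partial_y^2U_1$ at the cost of a commutator of DiPerna–Lions type [4]. The other two remove the interior pressure and the harmonic pressure generated at the wall.

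The Stokes representation and the divergence-free lifting are variants of Ukai's formula [13]. The energy estimate follows the corrector method of Kato [6], with Hardy's inequality used as in [9] and [3]. The shear equation without stretching, which gives global control of the layer, is taken from [3].

## 2. Preliminaries

We use the inequalities of Hardy and Ladyzhenskaya freely, together with
$$
\|f\|_X^2\le2\|f\|\|\partial_yf\|,\qquad \|f\|_{L^\infty_xL^2_y}^2\le2\|f\|\|\partial_xf\|,\qquad \|f\|_4^2\lesssim\varepsilon^{-1/2}\|f\|\|\nabla_\varepsilon f\|.
$$

For a function $f\ge0$ of time, we write
$$
f\lesssim_r\kappa t^\gamma\quad\text{if}\quad\Big(\frac1t\int_{t/2}^tf^r\,ds\Big)^{1/r}\lesssim\kappa t^\gamma\ \text{ for all }t .
$$
Without a subscript the bound is pointwise, that is, $r=\infty$. These bounds multiply according to Hölder's inequality. For $\gamma>-1/2$, the bound $f\lesssim_2t^\gamma$ is equivalent to $\int_0^tf^2\lesssim t^{2\gamma+1}$. Put $I_\alpha f(t)=\int_0^t(t-s)^{-\alpha}f(s)\,ds$.

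**Lemma 2.1.** *If $f\lesssim_rt^\gamma$ with $\gamma>-1$, and $0\le 1/r-1/r_1<1-\alpha\le1$, then $I_\alpha f\lesssim_{r_1}t^{\gamma+1-\alpha}$.*

*Proof.* To estimate on $(t/2,t)$, split the integral at $t/4$. Apply Young's inequality to the recent part and sum dyadically over the earlier part. ∎

On $\mathbb R^2$ let $Q=\nabla\Delta^{-1}\operatorname{div}$, $\mathbb P=1-Q$, $\mathcal K_1=\partial_x^2\Delta^{-1}$ and $\mathcal K_2=\partial_x\partial_y\Delta^{-1}$. We write $\mathcal K^\circ$ for a fixed linear combination of $\mathcal K_1,\mathcal K_2$, and $\mathcal K$ if the identity may also occur. Then $\partial_y\mathcal K^\circ=\partial_x\mathcal K$. For a vector $f$ and a symmetric tensor $S$,
$$
\begin{gathered}
Q_1f=\mathcal K_1f_1+\mathcal K_2f_2,\qquad Q_2f=f_2+\mathcal K^\circ f,\\
(\mathbb P\operatorname{div}S)_1=\partial_yS_{12}+\partial_x\mathcal KS,\qquad
(\mathbb P\operatorname{div}S)_2=\partial_x\big[(2\mathcal K_1-1)S_{12}-\mathcal K_2(S_{11}-S_{22})\big].
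\end{gathered}\tag{2.1}
$$

**Lemma 2.2.** *Let $d=\Lambda^\sigma$ or $\partial_x\Lambda^{\sigma-1}$ with $\sigma>0$, and let $\mathcal Y$ be $L^\infty$, $X$ or $L^2$. Then*
$$
\begin{gathered}
\|d\mathcal Ke^{\tau\Delta_\varepsilon}f\|_{\mathcal Y}\lesssim\tau^{-\sigma/2}\|f\|_{\mathcal Y},\qquad \|e^{\tau\Delta_\varepsilon}f\|_\infty\lesssim\tau^{-1/4}\|f\|_X,\\
\|\mathcal K^\circ f\|_X\lesssim\|f\|^{1/2}\|\partial_xf\|^{1/2},\qquad \|\mathcal K^\circ f\|_X\lesssim\|\partial_xf\|_{L^1_yL^2_x}.
\end{gathered}
$$

*Proof.* The operators $\mathcal K_1$ and $\mathcal K_2$ are convolutions in $y$ with $\frac12\Lambda e^{-\Lambda|y|}$ and $\frac12\operatorname{sgn}(y)\partial_xe^{-\Lambda|y|}$. By scaling, the kernel of $d\mathcal K^\circ e^{\tau\partial_x^2}$ has $L^1_x$ norm $O((|y|+\sqrt\tau)^{-\sigma-1})$. Integrating in $y$ gives the first bound; the identity part is a heat kernel estimate. So is the second bound. The third follows from $\partial_y\mathcal K^\circ=\partial_x\mathcal K$. The last follows from Minkowski's inequality and the $L^2$ bound for the Poisson maximal function. ∎

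In the next two lemmas, $v$ is divergence free, tangent to the wall, and satisfies $\int_0^T\|v\|_\infty^3\,dt\lesssim1$.

**Lemma 2.3.** *Let $\phi_t+v\cdot\nabla\phi-\Delta_\varepsilon\phi=0$, either in $\Omega$ with Dirichlet condition and $\varepsilon>0$, or in $\mathbb R^2$ with $\varepsilon=0$. For $1\le p\le r\le\infty$ and $1\le q\le\infty$,*
$$
\|\phi(t)\|_{L^r_xL^1_y}\lesssim t^{-\frac1{2p}+\frac1{2r}}\|\phi(0)\|_{L^p_xL^1_y},\qquad
\|\phi(t)\|_{L^\infty_xL^q_y}\lesssim t^{-\frac1{2p}}\|\phi(0)\|_{L^p_xL^q_y}.
$$

*Proof.* The solution operator $\mathcal S$ is positive, so we may assume $\phi\ge0$. The marginal $\bar\phi=\int\phi\,dy$ satisfies $\bar\phi_t-\bar\phi_{xx}\le-\partial_x\int v_1\phi\,dy$. With $\gamma=\frac1{2p}-\frac1{2r}\le\frac12$, Duhamel's formula gives
$$
\|\bar\phi(t)\|_r\lesssim t^{-\gamma}\|\bar\phi(0)\|_p+I_{1/2}(\|v\|_\infty\|\bar\phi\|_r).
$$
Hölder's inequality and Gronwall's lemma for $(t^\gamma\|\bar\phi\|_r)^3$ prove the first estimate. This includes the case $q=1$ of the second. The case $q=\infty$ follows by duality.

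For other $q$, put $f=\phi(0)$ and $n(x)=\|f(x,\cdot)\|_{L^q_y}$. Positivity and Hölder's inequality give $\mathcal Sf\le(\mathcal Sn)^{1-1/q}\big(\mathcal S(f^qn^{1-q})\big)^{1/q}$. Apply the two endpoint estimates to these factors. ∎

**Lemma 2.4.** *Let $F\in C_tL^2\cap L^2_tH^1$ satisfy $F(0)=0$, $|F|\le F_*$ on the wall, and*
$$
(\partial_t+v\cdot\nabla-\Delta_\varepsilon)F=\nabla_\varepsilon\cdot G+\sum_jH_j,
$$
*with $G\in L^2_tL^2$ and finitely many $H_j\in L^1_tL^2$. For any $q_j\in[2,\infty]$,*
$$
\|F(t)\|_\infty\lesssim F_*+\varepsilon^{-1/8}\big(t^{1/20}I_{3/10}\|G\|_8^2\big)^{1/2}+\sum_j\varepsilon^{-1/q_j}I_{\frac14+\frac1{2q_j}}\|H_j\|_{L^2_xL^{q_j}_y}.
$$

*Proof.* By linearity and the maximum principle, we may assume zero boundary values. Let $\phi(\tau)\ge0$, with $\tau=t-s$, solve the adjoint Dirichlet problem with a smooth datum of unit mass. Then
$$
\langle F(t),\phi(0)\rangle=\int_0^t\Big(\sum_j\langle H_j,\phi\rangle-\langle G,\nabla_\varepsilon\phi\rangle\Big)\,ds .
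$$
We have $\|\phi\|_1\le1$. Nash's inequality $\|\phi\|^4\lesssim\varepsilon^{-1}\|\phi\|_1^2\|\nabla_\varepsilon\phi\|^2$ and the energy identity give $\|\phi\|\lesssim(\varepsilon\tau)^{-1/2}$. Lemma 2.3 gives $\|\phi\|_{L^2_xL^1_y}\lesssim\tau^{-1/4}$. By interpolation,
$$
\|\phi\|_{L^2_xL^{q'}_y}\lesssim\varepsilon^{-1/q}\tau^{-\frac14-\frac1{2q}},\qquad\|\phi\|_{8/7}\lesssim(\varepsilon\tau)^{-1/8}.
$$
The first bound handles the $H_j$.

For $r=8/7$, Hölder's inequality gives $\|\nabla_\varepsilon\phi\|_r^2\le\|\phi\|_r^{2-r}\int\phi^{r-2}|\nabla_\varepsilon\phi|^2$. The $L^r$ energy identity therefore implies $\int_\tau^t\|\nabla_\varepsilon\phi\|_r^2\lesssim(\varepsilon\tau)^{-1/4}$. Summing dyadically,
$$
\int_0^t\tau^{3/10}\|\nabla_\varepsilon\phi\|_r^2\,d\tau\lesssim\varepsilon^{-1/4}t^{1/20}.
$$
The Cauchy–Schwarz inequality now handles $G$. ∎

**Lemma 2.5.** *Let $\varepsilon\le1/2$, and let $v$ be the no-slip energy solution of $v_t-\Delta_\varepsilon v+\nabla\pi=-\operatorname{div}S$, $\operatorname{div}v=0$, $v(0)=\tilde u$. Put*
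$$
v^\flat=e^{t\Delta_\varepsilon}\tilde u-\int_0^te^{(t-s)\Delta_\varepsilon}\mathbb P\operatorname{div}S\,ds,\qquad g=v_1^\flat|_{y=0}.
$$
*Let $\mathcal Df$ solve $(\partial_t-\Delta_\varepsilon)\mathcal Df=0$ with wall value $f$ and zero initial value. There is a function $h(x,t)$ such that, with $Z=e^{-\Lambda y}\Lambda h$,*
$$
v_1=v_1^\flat+Z-\mathcal D(g+\Lambda h),\qquad v_2=v_2^\flat+e^{-\Lambda y}\partial_xh-\mathcal D\partial_xh, \tag{2.2}
$$
$$
\|\Lambda h\|_\infty+\|\partial_xh\|_\infty\lesssim\varepsilon I_{3/4}\|\Lambda^{1/2}g\|_\infty,\qquad\int_0^t\|\nabla Z\|_X^2\lesssim\varepsilon^2\int_0^t\|\partial_xg\|^2. \tag{2.3}
$$

*Proof.* The difference $v-v^\flat=\nabla^\perp\psi$ solves the homogeneous Stokes problem with wall value $(-g,0)$. In Fourier–Laplace variables, put $\nu=\sqrt{\lambda+\xi^2}/\varepsilon$. Then
$$
\hat\psi=\hat h\,(e^{-\nu y}-e^{-|\xi|y}),\qquad \hat h=\hat g/(\nu-|\xi|),
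$$
which gives (2.2). The inverse Laplace transform of $1/(\nu-|\xi|)$ is $\varepsilon\tau^{-1/2}\chi_\varepsilon(|\xi|\sqrt\tau)$, where
$$
\chi_\varepsilon(r)=e^{-r^2}\big(\pi^{-1/2}+\varepsilon re^{\varepsilon^2r^2}\operatorname{erfc}(-\varepsilon r)\big).
$$
These functions are bounded in the Schwartz class of $[0,\infty)$. After composition with $\Lambda^{1/2}$ or $\partial_x\Lambda^{-1/2}$, the multiplier thus has an $L^1_x$ kernel of norm $O(\varepsilon\tau^{-3/4})$. This is the first estimate in (2.3).

Also $\int_0^\infty|\xi|\tau^{-1/2}\chi_\varepsilon(|\xi|\sqrt\tau)\,d\tau\lesssim1$. Young's inequality in time, for each $\xi$, bounds $\Lambda^2h$ by $\varepsilon\partial_xg$ in $L^2_tL^2_x$. The Poisson maximal theorem gives the second estimate. ∎

## 3. Construction of an approximate solution

### 3.1 Regularity of the limiting flow

The reflected datum belongs to $H^1(\mathbb R^2)$. By [7, Theorem 3.1], equation (1.2) on $\mathbb R^2$ has a unique global solution with $U,\partial_yU\in L^\infty_tL^2$ and $\partial_xU,\partial_x\partial_yU\in L^2_tL^2$. The uniqueness proof there also gives continuous dependence in $L^2$.

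Call a datum *regular* if its reflection lies in every $H^k(\mathbb R^2)$. This regularity is propagated as for the two-dimensional Euler equations, since $\omega$ stays bounded. It suffices to prove the following bounds for regular data and then mollify.

**Proposition 3.1.** *For $1\le p,q\le\infty$,*
$$
\|U\|_{H^1}\lesssim1,\qquad\|\partial_x\nabla U\|\lesssim_2t^{-1/2},\qquad\|\partial_xU\|_X\lesssim_4t^{-1/4}, \tag{3.1}
$$
$$
\|\omega\|_{L^\infty_xL^q_y}\lesssim t^{-\frac1{2p}}\|\omega(0)\|_{L^p_xL^q_y},\qquad\|U\|_\infty\lesssim t^{-1/4}, \tag{3.2}
$$
$$
\|\partial_x^2U\|\lesssim_8t^{-1/2},\qquad\|\nabla U\|_{L^\infty_xL^2_y}\lesssim_{16}t^{-1/4},\qquad\|\partial_xU\|_\infty\lesssim_3t^{-1/2}. \tag{3.3}
$$
*Moreover, $\|a\|\lesssim1$, and $c:=a_t-a_{xx}$ satisfies $\|c\|\lesssim_4t^{-1/2}$.*

*Proof.* The energy identities for $U$ and for $\omega_t+U\cdot\nabla\omega-\omega_{xx}=0$ give (3.1). Since $\|U\|_\infty^4\lesssim\|U\|\|U_x\|\|U_y\|\|U_{xy}\|$, Lemma 2.3 applies to $\omega$. The Biot–Savart kernel lies in $L^1_xL^2_y$ near the origin, and its gradient lies in $L^2$ away from it. Hence $\|U\|_\infty\lesssim\|U\|+\|\omega\|_{L^\infty_xL^2_y}$, which completes (3.2).

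For $f=U\cdot\nabla U$ we now have $\|f\|\lesssim t^{-1/4}$ and
$$
\|f_x\|\le\|U_x\|_X\|\nabla U\|_{L^\infty_xL^2_y}+\|U\|_\infty\|\nabla U_x\|\lesssim_2t^{-3/4}.
$$
Apply Duhamel's formula to $U_t-U_{xx}=-\mathbb Pf$ and use Lemma 2.1. This gives $\|\Lambda^2U\|\lesssim_8t^{-1/2}$ and $\|\Lambda^{9/4}U\|\lesssim_6t^{-5/8}$. The second bound in (3.3) follows from the first and (3.2), because $\partial_yU=(\partial_xU_2-\omega,-\partial_xU_1)$.

Next use Hölder's inequality in $\xi$ with the weight $(1+|\xi|\sqrt t)^{5/4}$:
$$
\|U_x\|_\infty\lesssim\int\|\widehat{U_x}\|_{L^2_y}^{1/2}\|\widehat{U_{xy}}\|_{L^2_y}^{1/2}\,d\xi\lesssim t^{-1/4}\big(1+t^{5/8}\|\Lambda^{9/4}U\|\big)^{1/2}\|U_{xy}\|^{1/2}\lesssim_3t^{-1/2}.
$$
Finally, $c=-aa_x+Q_1f|_{y=0}$. Thus $\|c\|\lesssim\|U\|_\infty\|U_x\|_X+\|f\|^{1/2}\|f_x\|^{1/2}\lesssim_4t^{-1/2}$. ∎

### 3.2 Regularity of the leading boundary-layer equation

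We work under the hypothesis
$$
\|a\|\lesssim1,\qquad\|c\|\lesssim_4t^{-1}, \tag{3.4}
$$
which is stable under cutting off $a$ near $t=0$. Duhamel's formula started at $t/4$, and $L^2$ maximal regularity, give for $2\le r\le8$
$$
\begin{gathered}
\|a\|_\infty\lesssim t^{-1/4},\qquad\|a_x\|_r\lesssim t^{-\frac34+\frac1{2r}},\\
\|a_{xx}\|\lesssim_2t^{-1},\qquad\|a_x\|_\infty\lesssim_4t^{-3/4}.
\end{gathered}\tag{3.5}
$$
Let $\rho=\langle\theta\rangle^\ell$, where $\ell\ge2$ is arbitrary.

**Proposition 3.2.** *Under (3.4), problem (1.3) has a unique solution such that, for every $\ell$,*
$$
\begin{gathered}
\|\rho b\|_r\lesssim t^{-\frac14+\frac1r}\ \ (2\le r\le\infty),\qquad\|\rho\nabla b\|_r\lesssim t^{-\frac34+\frac1r}\ \ (2\le r\le8),\\
\|\rho\nabla^2b\|\lesssim_2t^{-3/4},\qquad\|\rho N\|\lesssim_{16}t^{-1/2}.
\end{gathered}\tag{3.6}
$$
*If $a_n\to a$ locally in $L^2$, with uniform bounds (3.4), then $b_n\to b$ and $\nabla b_n\to\nabla b$ locally in $L^2$ for $t>0$. If $a$ is bounded and $\|c\|\lesssim_4t^{-1/2}$, then $b$ is bounded.*

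*Proof.* First let $a$ be smooth, with values in every $H^k_x$, and zero near $t=0$. Proposition 3.6 of [3] provides a global solution with $b,b_z\in C_tH^4_xL^2_z$ and $b_t,b_{zz}\in L^2_tH^4_xL^2_z$, with all polynomial weights. That proposition is stated for the trace of a limiting flow, but its proof uses only $a(0)=0$ and the Sobolev regularity of $a$. We derive bounds depending only on (3.4).

Put $\zeta=\operatorname{erfc}(\theta/2)$, $b^0=-a\zeta$ and $f=b-b^0$. Then $f$ has zero initial and wall values, and
$$
f_t-\Delta f=c\zeta-N. \tag{3.7}
$$
By (3.5), $b^0$ obeys the first three bounds in (3.6). The drift $v=\big(a+b,-\int_0^z(a_x+b_x)\big)$ is divergence free, and $N=v\cdot\nabla b+a_xb$.

*Step 1: the velocity energy.* Test (3.7) with $f$. The term $v\cdot\nabla f$ drops out. The terms linear in $f$ are $a_xf$, $b^0_xf$ and $b^0_z\int_0^zf_x$. By the inequalities of Hardy and Ladyzhenskaya, they produce the integrable Gronwall coefficient $\|a_x\|_\infty+\|b_x^0\|^2+\|zb_z^0\|_\infty^2$. The remaining source is $O\big((|c|+|aa_x|)e^{-\theta^2/8}\big)$, and its $L^2$ norm is $\lesssim_4t^{-3/4}$. Hence
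$$
\|f\|^2+\int_0^t\|\nabla f\|^2+\int_0^t\|\nabla b\|^2\lesssim t^{1/2}.
$$

*Step 2: the shear.* Differentiating (1.3) in $z$ gives
$$
(\partial_t+v\cdot\nabla-\Delta)b_z=0,\qquad b_{zz}|_{z=0}=-c-aa_x .
$$
Test with $t\rho^2b_z$. Since $\ell\ge2$, we have $\rho^2+t\partial_t\rho^2+t\partial_z^2\rho^2\le C$. The transport term is at most
$$
Ct\int|v_2/z|\rho^2b_z^2\lesssim t\|a_x\|_\infty\|\rho b_z\|^2+t\|b_x\|\|\rho b_z\|\|\nabla(\rho b_z)\|.
$$
The wall term is at most $Ct\|c+aa_x\|\|b_z\|^{1/2}\|b_{zz}\|^{1/2}$. Young's inequality yields
$$
\frac d{dt}\big(t\|\rho b_z\|^2\big)+t\|\rho\nabla b_z\|^2\lesssim\|b_z\|^2+t^{3/2}\|c+aa_x\|^2+\big(\|a_x\|_\infty+\|b_x\|^2+t^{-1/2}\|b_x\|\big)\,t\|\rho b_z\|^2.
$$
The last coefficient is integrable by Step 1. Therefore, for every $\ell$,
$$
\|\rho b_z\|\lesssim t^{-1/4},\qquad\|\rho\nabla b_z\|\lesssim_2t^{-3/4},\qquad\|\rho b_z\|_{L^\infty_xL^2_z}\lesssim_4t^{-1/2}.
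$$
Since $b=-\int_z^\infty b_z$, also $\|b\|_\infty\lesssim_4t^{-1/4}$ and $\|\rho b\|_{L^\infty_xL^2_z}\lesssim_41$.

*Step 3: the tangential derivative.* Use Step 2, (3.5) and $\|\int_0^zb_x\|_X\lesssim t^{1/4}\|\rho b_x\|$. They give
$$
\|\rho N\|\le\gamma(t)\big(\|\rho b_x\|+t^{-1/4}\big),\qquad\gamma\lesssim_4t^{-1/4}.
$$
Testing (3.7) with $-t\rho^2f_{xx}$, we find
$$
\frac d{dt}\big(t\|\rho f_x\|^2\big)+t\|\rho\nabla f_x\|^2\lesssim\|f_x\|^2+t\|\rho c\zeta\|^2+t\gamma^2\big(\|\rho f_x\|^2+t^{-1/2}\big).
$$
Thus $\|\rho b_x\|\lesssim t^{-1/4}$, $\|\rho\nabla b_x\|\lesssim_2t^{-3/4}$ and $\|\rho N\|\lesssim_4t^{-1/2}$.

*Step 4: higher integrability.* For $s<t$ we have $\langle z/\sqrt t\rangle\lesssim\langle z'/\sqrt s\rangle\langle(z-z')/\sqrt{t-s}\rangle$. The Gaussian bound for the Dirichlet heat kernel therefore gives
$$
\|\rho\nabla f\|_r\lesssim I_{\frac34-\frac1{2r}}\big(t^{\frac1{2r}}\|c\|\big)+I_{1-\frac1r}\|\rho N\|. \tag{3.8}
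$$
Taking $r=4$ yields $\|\rho\nabla b\|_4\lesssim_{32}t^{-1/2}$. With a larger weight $\rho'$, Hardy's inequality now gives
$$
\|\rho N\|\lesssim\|a\|_\infty\|\rho b_x\|+\big(t^{1/8}\|a_x\|_4+\|\rho'\nabla b\|_4\big)\sqrt t\,\|\rho'\nabla b\|_4\lesssim_{16}t^{-1/2}.
$$
A second use of (3.8) proves the gradient bound in (3.6). The bounds for $b$ follow by integration in $z$ and from $\|\rho b\|_\infty^2\lesssim\|\rho b\|_4\|\nabla(\rho b)\|_4$.

*Step 5: existence and uniqueness.* For general $a$, cut off at $t\sim1/n$ and mollify; this preserves (3.4). The bounds (3.6) and the Aubin–Lions lemma give a solution in the limit. The difference $d$ of two solutions $b,\bar b$ satisfies
$$
d_t-\Delta d+v\cdot\nabla d+(a_x+\bar b_x)d-\bar b_z\int_0^zd_x=0.
$$
Its energy estimate has the integrable coefficient $\|a_x\|_\infty+\|\bar b_x\|^2+\|z\bar b_z\|_4^4$, and $\|d(t)\|\to0$ as $t\to0$. Hence $d=0$. Compactness and uniqueness give the continuity statement. The last assertion follows from $\|f\|_\infty\lesssim I_{1/4}\|c\|+I_{1/2}\|N\|$. ∎

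We will often use
$$
\|F(x,y/\varepsilon)\|_{L^1_yL^2_x}\lesssim\varepsilon t^{1/4}\|\rho F\|. \tag{3.9}
$$
We also need an identity. For any divergence-free $v$ tangent to the wall, put $\Theta=v_1-a-B$ and $\Phi=\int_0^z\Theta\,dz'$. Then $v_2/\varepsilon=-\partial_x\int_0^zv_1\,dz'$, so (1.3) gives
$$
(\partial_t+v\cdot\nabla-\Delta_\varepsilon)B+a_xB=\Theta b_x-\Phi_xb_z=\partial_z(\Phi b_x)-\partial_x(\Phi b_z). \tag{3.10}
$$

### 3.3 Construction of the approximate solution

Let $\mathcal Jf=\int_0^ye^{-\Lambda(y-y')}f(y')\,dy'$ and $\mathcal Tf=-(\Lambda\mathcal Jf,\partial_x\mathcal Jf)$, so that $\nabla^\perp\mathcal Jf=fe_1+\mathcal Tf$. Set
$$
W=\mathcal TB,\qquad V=U+Be_1+W,\qquad\widehat U=U-ae_1.
$$
The field $V$ is divergence free and vanishes on the wall. The inequalities of Young and Minkowski and the Poisson maximal theorem give
$$
\|\mathcal Tf\|\lesssim\|f\|,\qquad\|\mathcal Tf\|\lesssim\|\Lambda^{1/2}f\|_{L^1_yL^2_x},\qquad\|\mathcal Tf\|_X\lesssim\|\partial_xf\|_{L^1_yL^2_x}.
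$$
Also $\partial_yW=-(\Lambda(B+W_1),\partial_x(B+W_1))$. By (3.6) and (3.9),
$$
\begin{gathered}
\|W\|\lesssim\varepsilon t^{1/4},\qquad\|W\|_X\lesssim\varepsilon,\qquad\|\nabla W\|\lesssim\varepsilon^{1/2}t^{-1/4},\\
\|W_x\|+\|W\|_\infty\lesssim_4\varepsilon t^{-1/4},\qquad\|W_x\|_X\lesssim_2\varepsilon t^{-1/2}.
\end{gathered}\tag{3.11}
$$

**Lemma 3.3.** *Up to a gradient, $V_t+V\cdot\nabla V-\Delta_\varepsilon V=-\varepsilon^2U_{yy}-\mathcal TN+\mathcal R$, where*
$$
\|\Lambda^{-1/2}\mathcal TN\|\lesssim_2\varepsilon t^{-1/4},\qquad\|\mathcal R\|\lesssim_1\varepsilon t^{-1/2}.
$$

*Proof.* The commutator of $\mathcal J$ with $\partial_t-\Delta_\varepsilon$ produces a harmonic function, whose perpendicular gradient is a gradient. Use (3.10) with $v=V$, so that $\Theta=\widehat U_1+W_1$. This gives
$$
\mathcal R=(\Theta b_x-\Phi_xb_z)e_1+B\widehat U_x+W\cdot\nabla U+V\cdot\nabla W.
$$
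Since $\widehat U$ vanishes on the wall, the Cauchy–Schwarz inequality in $y$ and (3.11) give
$$
\|\langle\theta\rangle^{-1}\Theta\|_\infty\lesssim_4\varepsilon^{1/2}t^{-1/4},\qquad\|\langle\theta\rangle^{-1}(\Theta_x,\widehat U_x)\|_X\lesssim_2\varepsilon^{1/2}t^{-1/2}.
$$
Pair these with $\|\rho b_x\|\lesssim t^{-1/4}$ and $\|\rho(b,zb_z)\|_{L^\infty_xL^2_z}\lesssim_41$. The change of variable $y=\varepsilon z$ supplies another factor $\varepsilon^{1/2}$, which bounds the first two terms of $\mathcal R$.

Next, $\|W\cdot\nabla U\|\le\|W\|_X\|\nabla U\|_{L^\infty_xL^2_y}\lesssim_4\varepsilon t^{-1/4}$. Finally, $\|V\|_\infty\lesssim_4t^{-1/4}$ and $|V_2|\le y\|U_x\|_\infty+\|W\|_\infty$, so
$$
\|V\cdot\nabla W\|\lesssim\|V\|_\infty\|W_x\|+\varepsilon^{1/2}\big(\varepsilon\sqrt t\,\|U_x\|_\infty+\|W\|_\infty\big)\|\rho b_x\|\lesssim_2\varepsilon t^{-1/2}.
$$
The bound for $\mathcal TN$ follows from (3.6) and (3.9). ∎

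## 4. Justification of the vanishing vertical viscosity limit

We take $\varepsilon\le1/2$. The datum is regular until the end of Section 4.4.

### 4.1 The energy estimate

**Lemma 4.1.** *We have $\|D\|\lesssim\varepsilon t^{1/4}$, $\|D_x\|\lesssim_2\varepsilon t^{-1/4}$ and $\|D_2\|_X\lesssim_4\varepsilon$.*

*Proof.* The field $E=u-V$ is divergence free and has zero initial and wall values. Hence
$$
\tfrac12\tfrac d{dt}\|E\|^2+\|\nabla_\varepsilon E\|^2=-\langle E\cdot\nabla V,E\rangle-\varepsilon^2\langle U_y,E_y\rangle+\langle\mathcal TN-\mathcal R,E\rangle.
$$
We use $\partial_yE_2=-\partial_xE_1$ and Hardy's inequality to obtain
$$
\begin{aligned}
|\langle E\cdot\nabla U,E\rangle|&\lesssim\|U_x\|_\infty\|E\|^2+\|U_y\|_{L^\infty_xL^2_y}\|E\|^{3/2}\|E_x\|^{1/2},\\
(\|B_x\|+\|\nabla W\|)\|E\|_4^2&\lesssim t^{-1/4}\|E\|\|\nabla_\varepsilon E\|,\\
|\langle E_2B_y,E_1\rangle|&\lesssim\|E_x\|\,\|zb_z\|_4\,\|E\|^{1/2}\|\nabla_\varepsilon E\|^{1/2}.
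\end{aligned}
$$
After Young's inequality, all coefficients of $\|E\|^2$ are integrable. The source terms are at most
$$
C\varepsilon\|\varepsilon E_y\|+\|\Lambda^{-1/2}\mathcal TN\|\|E\|^{1/2}\|E_x\|^{1/2}+\|\mathcal R\|\|E\|.
$$
Lemma 3.3 and Gronwall's lemma give $\|E\|^2+\int_0^t\|\nabla_\varepsilon E\|^2\lesssim\varepsilon^2t^{1/2}$. Since $D=E+W$ and $\|E_2\|_X^2\le2\|E\|\|E_x\|$, the claims follow from (3.11). ∎

### 4.2 The wall pressure and the normal velocity

Put $M(t)=\|D(t)\|_\infty$. Fix $t_0\le T$ and assume
$$
M(t)\le t^{-1/4}\quad\text{on }(0,t_0]. \tag{4.1}
$$
Then $\|u\|_\infty\lesssim t^{-1/4}$. Sections 4.2 and 4.3 concern the interval $(0,t_0]$, with constants independent of $t_0$. Let $p,q$ be as in Theorem 1.2, and set
$$
A=\|\omega(0)\|_{L^p_xL^q_y},\qquad\eta=\varepsilon^{1-1/q}(1+A),\qquad\kappa=\eta+\|M\|_{L^{16}(0,t_0)}.
$$
Our aim is to show $M\lesssim\kappa$. By definition of $\kappa$, and by (3.3),
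$$
M\lesssim_{16}\kappa t^{-1/16},\qquad\mu:=M+\eta+\varepsilon\sqrt t\,\|U_x\|_\infty\lesssim_3\kappa t^{-1/16}.
$$
Since $1/p+1/q\le1$, estimate (3.2) gives
$$
|\widehat U|\le y^{1-1/q}\|\omega\|_{L^\infty_xL^q_y}+2y\|U_x\|_\infty\lesssim\mu\langle\theta\rangle. \tag{4.2}
$$
Write $w=u-U=Be_1+D$. Apply Lemma 2.5 to $u$ with $S=u\otimes u$, which defines $u^\flat,g,h,Z$.

**Lemma 4.2.** *We have $\|Z\|_\infty+\|\partial_xh\|_\infty\lesssim\kappa$ and $\|\nabla Z\|_X\lesssim_2\varepsilon t^{-1/4}$.*

*Proof.* The horizontal slices of $\tilde u$ are bounded in $H^{1/2}$. The linear part of $g$ therefore contributes $O(t^{-1/4})$ to both $\|g_x\|$ and $\|\Lambda^{1/2}g\|_\infty$.

By (2.1), the nonlinear part of $g$ is, up to sign, the time integral of
$$
\big[\partial_x\mathcal Ke^{\tau\Delta_\varepsilon}(u\otimes u)\big]_{y=0}+e^{\tau\partial_x^2}\int_{\mathbb R}\mathcal G^*(y)\,u_1\frac{u_2}y\,dy,\qquad\mathcal G^*=-y\,\partial_y\mathcal G_\tau,
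$$
where $\tau=t-s$. The kernel $\mathcal G^*$ is nonnegative and has unit mass. Moreover,
$$
\|\mathcal G^*\|_{L^2}^2+\|\mathcal G^*/y\|_{L^1}\lesssim(\varepsilon\sqrt\tau)^{-1}.
$$
Writing $u_2=U_2+D_2$ and using Lemma 2.2, we get
$$
\begin{aligned}
\|\Lambda^{1/2}g\|_\infty&\lesssim t^{-1/4}+I_{3/4}\|u\|_\infty^2+I_{1/4}(\|u\|_\infty\|U_x\|_\infty)+\varepsilon^{-1}I_{3/4}(\|u\|_\infty M)\\
&\lesssim t^{-1/4}+\varepsilon^{-1}I_{3/4}(t^{-1/4}M).
\end{aligned}
$$
By (2.3), $\|Z\|_\infty+\|h_x\|_\infty\lesssim\varepsilon+I_{1/2}(t^{-1/4}M)\lesssim\kappa$.

For $g_x$, write $u=U+w$ in $\partial_x(u\otimes u)$ and in $u_2/y$. Measure the $U$ part in $X$ and the $w$ part in $L^2$. We have $\|U_2/y\|_X\le\|U_x\|_X$ and $\|w_2/y\|\le2\|w_x\|\lesssim_2\varepsilon^{1/2}t^{-1/4}$. Thus
$$
\|g_x\|\lesssim t^{-1/4}+I_{1/2}(\|u\|_\infty\|U_x\|_X)+\varepsilon^{-1/2}I_{3/4}(\|u\|_\infty\|w_x\|)\lesssim_2t^{-1/4}.
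$$
The second estimate in (2.3) completes the proof. ∎

**Lemma 4.3.** *We have $\|D_2\|_\infty\lesssim\kappa$.*

*Proof.* By (2.2), the maximum principle and Lemma 4.2, $|u_2-u_2^\flat|\lesssim\kappa$. Since $\partial_y^2U_2=-\partial_x\partial_yU_1$,
$$
u_2^\flat-U_2=-\int_0^te^{(t-s)\Delta_\varepsilon}\Big[\big(\mathbb P\operatorname{div}(u\otimes u-U\otimes U)\big)_2+\varepsilon^2\partial_x\partial_yU_1\Big]ds.
$$
The last term contributes at most $C\varepsilon^{3/2}I_{3/4}\|U_y\|_{L^\infty_xL^2_y}\lesssim\varepsilon^{3/2}$. Decompose
$$
u\otimes u-U\otimes U=(2aB+B^2)\,e_1\otimes e_1+S'.
$$
Each term of $S'$ contains $B\widehat U$ or $D$, so $\|S'\|_\infty\lesssim\mu t^{-1/4}$ by (4.2). By (2.1) and Lemma 2.2, $S'$ contributes at most $CI_{1/2}(\mu t^{-1/4})\lesssim\kappa$.

The first tensor enters (2.1) only through $\partial_x\mathcal K_2$. By (3.5), (3.6) and (3.9), $\|\partial_x(2aB+B^2)\|_{L^1_yL^2_x}\lesssim\varepsilon t^{-1/4}$. Lemma 2.2 bounds its contribution by $C\varepsilon I_{3/4}(t^{-1/4})\lesssim\varepsilon$. ∎

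### 4.3 The tangential velocity

**Lemma 4.4.** *We have $\|D_1\|_\infty\lesssim\kappa$.*

*Proof.* Let $L=\partial_t+u\cdot\nabla-\Delta_\varepsilon$. By (2.2),
$$
L(u_1-Z)=Q_1\operatorname{div}(u\otimes u)-u\cdot\nabla Z. \tag{4.3}
$$

*Step 1: the viscous corrector.* Put
$$
k(y,t)=-\tfrac12\operatorname{sgn}(y)\operatorname{erfc}\frac{|y|}{2\varepsilon\sqrt t},\qquad\Xi=-k*\omega,\qquad\widetilde U=U_1+\Xi,
$$
where $*$ is convolution in $y$. Then $k_y=\mathcal G_t-\delta_0$ and $k_t=\varepsilon^2\partial_y\mathcal G_t$. By (3.2),
$$
\|\Xi\|_\infty\le\|k\|_{L^{q'}}\|\omega\|_{L^\infty_xL^q_y}\lesssim\eta .
$$
Direct differentiation gives
$$
\partial_y\widetilde U=\partial_xU_2-\mathcal G_t*\omega,\qquad(\partial_t-\Delta_\varepsilon)\Xi=-\varepsilon^2\omega_y+k*(U\cdot\nabla\omega).
$$
Since $-\partial_y^2U_1=\omega_y+\partial_x^2U_1$, the terms $\varepsilon^2\omega_y$ cancel in the equation for $\widetilde U$:
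$$
L\widetilde U=Q_1\operatorname{div}(U\otimes U)+\varepsilon^2\partial_x^2U_1+w\cdot\nabla\widetilde U+\mathcal C_1+\mathcal C_2. \tag{4.4}
$$
Here
$$
\mathcal C_j=\int k(y-y')\big(U_j(y')-U_j(y)\big)\partial_j\omega(y')\,dy',\qquad(\partial_1,\partial_2)=(\partial_x,\partial_y).
$$
In $\mathcal C_1$ we use $|U_1(y')-U_1(y)|\le|y-y'|^{1/2}\|\partial_yU_1\|_{L^2_y}$. In $\mathcal C_2$ we integrate by parts, which gives $|\mathcal C_2|\le\|\partial_xU_1\|_{L^\infty_y}\,(|y|\mathcal G_t+|k|)*|\omega|$. Hence
$$
\|\mathcal C_1\|_X\lesssim\varepsilon\sqrt t\,\|U_y\|_{L^\infty_xL^2_y}\|\omega_x\|,\qquad\|\mathcal C_2\|_{L^2_xL^q_y}\lesssim\varepsilon\sqrt t\,\|U_x\|_X\|\omega\|_{L^\infty_xL^q_y}. \tag{4.5}
$$

*Step 2: the pressure corrector.* Since $\operatorname{div}(U\cdot\nabla w)=\operatorname{div}(w\cdot\nabla U)$,
$$
\begin{gathered}
Q_1\operatorname{div}(u\otimes u-U\otimes U)=Q_1\big(2w\cdot\nabla U+\operatorname{div}(w\otimes w)\big),\\
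w\cdot\nabla U=D\cdot\nabla U+a_xBe_1+\partial_x(B\widehat U)-\widehat UB_x.
\end{gathered}\tag{4.6}
$$
We remove the term $D\cdot\nabla U$ by means of
$$
Y=2\int_0^te^{(t-s)\Delta_\varepsilon}Q_1(D\cdot\nabla U)\,ds.
$$
We have $\|D\cdot\nabla U\|\lesssim M$. The second component contains only horizontal derivatives of $U$, so $\|D\cdot\nabla U_2\|_X\lesssim M\|U_x\|_X$. Using $\partial_yQ_1=\partial_xQ_2$, (2.1) and Lemma 2.2, we obtain
$$
\|Y\|_\infty\lesssim I_{1/2}M\lesssim\kappa,\qquad\|\nabla Y\|_X\lesssim I_{3/4}M+I_{1/2}(M\|U_x\|_X)\lesssim\kappa. \tag{4.7}
$$

*Step 3: the scalar equation.* Let
$$
F=D_1-Z-\Xi-Y=(u_1-Z)-\widetilde U-B-Y.
$$
Then $F(0)=0$. On the wall $D_1=0$, so $|F|\lesssim\kappa$ there. Use (3.10) with $v=u$. In this case $\Theta=\widehat U_1+D_1$, and $|\Phi|\lesssim\mu\sqrt t\,\langle\theta\rangle^2$ by (4.2). Combining (3.10), (4.3), (4.4) and (4.6) gives
$$
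LF=\nabla_\varepsilon\cdot G+H_a+H_b+H_c,
$$
where
$$
\begin{aligned}
G_1&=2Q_1(B\widehat U)+\Delta^{-1}\operatorname{div}\operatorname{div}(w\otimes w-B^2e_1\otimes e_1)-B(\widetilde U-a)+\Phi b_z,\\
G_2&=-\Phi b_x,\\
H_a&=-2Q_1(\widehat UB_x)+(\widetilde U-a)B_x-\varepsilon^2\partial_x^2U_1,\\
H_b&=D_2\,\mathcal G_t*\omega-\mathcal C_2,\\
H_c&=2\mathcal K_1(a_xB+BB_x)-u\cdot\nabla(Z+Y)-\mathcal C_1-D\cdot U_x-D_1\Xi_x.
\end{aligned}
$$
For regular data, $F$ and these sources belong to the spaces required in Lemma 2.4.

*Step 4: the sources.* By (4.1) and Lemma 4.1,
$$
\varepsilon^{-1/8}\|D\otimes D\|_8\le M^{7/4}(\varepsilon^{-1/2}\|D\|)^{1/4}\lesssim Mt^{-1/8}.
$$
All other terms of $G$ contain the layer. The Calderón–Zygmund theorem, (3.6) and (4.2) give
$$
\varepsilon^{-1/8}\|G\|_8\lesssim\mu\big(\|\rho b\|_8+\sqrt t\,\|\rho\nabla b\|_8+t^{-1/8}\big)\lesssim_3\kappa t^{-3/16}.
$$
By (3.3), (4.5) and Lemma 4.1,
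$$
\begin{gathered}
\varepsilon^{-1/2}\|H_a\|\lesssim\mu\|\rho b_x\|+\varepsilon^{3/2}\|U_{xx}\|\lesssim_3\kappa t^{-1/2},\\
\|H_b\|_{L^2_xL^q_y}\lesssim\big(\|D_2\|_X+\varepsilon\sqrt t\,\|U_x\|_X\big)\|\omega\|_{L^\infty_xL^q_y}\lesssim_4\varepsilon At^{-\frac1{2p}}.
\end{gathered}
$$
For the first term of $H_c$, Lemma 2.2 and (3.9) bound the $X$ norm by a constant times
$$
\varepsilon t^{1/4}\Big(t^{1/4}\|a_{xx}\|\|\rho b\|_\infty+\|a_x\|_\infty\|\rho b_x\|+\|b\|_\infty\|\rho b_{xx}\|+\|\rho b_x\|_4^2\Big)\lesssim_2\varepsilon t^{-3/4}.
$$
For the other terms use Lemma 4.2, (4.5), (4.7) and $\|\Xi_x\|_X\le\|k\|_{L^2}\|\omega_x\|\lesssim_2t^{-1/4}$. Altogether,
$$
\|H_c\|_X\lesssim_{16/9}\kappa t^{-3/4}.
$$

Apply Lemma 2.4 with exponents $2,q,\infty$ for $H_a,H_b,H_c$. The time-integrability conditions of Lemma 2.1 for $G,H_a,H_b,H_c$ read, respectively,
$$
\tfrac23<\tfrac7{10},\qquad\tfrac13<\tfrac12,\qquad\tfrac14<\tfrac34-\tfrac1{2q},\qquad\tfrac9{16}<\tfrac34.
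$$
All hold, and every resulting power of $t$ is nonnegative. Thus $\|F\|_\infty\lesssim\kappa$. The correctors $Z,\Xi,Y$ satisfy the same bound, and hence so does $D_1$. ∎

### 4.4 Proof of Theorem 1.2

We first check that $M$ is bounded near $t=0$ for a regular datum and fixed $\varepsilon$. The flow $U$ is bounded, and so is $b$ by Proposition 3.2. Lemmas 2.2 and 2.5 show that the solution $v$ of Lemma 2.5 satisfies
$$
\|v(t)\|_\infty\le C_\varepsilon\Big(\|\tilde u\|_{H^2}+\sqrt t\,\sup_{s\le t}\|S(s)\|_\infty\Big).
$$
Picard iteration in $L^\infty\cap L^2$ therefore gives a bounded energy solution of (1.1) for a short time. By uniqueness it equals $u$. For $t>0$, $M$ is continuous by parabolic regularity and (3.6). Thus (4.1) holds for small $t_0$.

As long as (4.1) holds, Lemmas 4.3 and 4.4 give
$$
M(t_0)^{16}\lesssim\eta^{16}+\int_0^{t_0}M^{16}\,dt,
$$
so $M\lesssim\eta$ by Gronwall's lemma. With $p=q=2$ this reads $M\le C\varepsilon^{1/2}$, where $C=C(T,R)$. Choose $\varepsilon_0\le1/2$ with $C\varepsilon_0^{1/2}\le\frac12T^{-1/4}$. By continuity, (4.1) then holds up to $T$. Consequently $M\lesssim\eta$ on $(0,T]$ for every admissible pair $p,q$.

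For general $\tilde u$, mollify its reflection with an even kernel. The resulting data are regular and converge in $H^1$, and their mixed vorticity norms are at most $2A$. The corresponding $u$ and $U$ converge in $C_tL^2$. Hence $a$ converges in $C_tL^2_x$, and $b$ converges by Proposition 3.2. Lemma 4.1 and the uniform estimate pass to the limit by lower semicontinuity. ∎

## 5. Optimality of the convergence rate

This section proves Theorem 1.3. For the upper bounds, take $p=2$ in (1.4) and use Sobolev embedding in $y$.

- If $1\le s<3/2$, take $1/q=3/2-s$.
- If $s>3/2$, take $q=\infty$.
- If $s=3/2$, use $\|f\|_{L^q_y}\lesssim\sqrt q\,\|f\|_{H^{1/2}_y}$ with $q=\log(1/\varepsilon)$.

For the lower bounds we use three facts from [3, Proposition 5.8, §5.5 and Corollary 5.11]. There is a smooth, rapidly decaying no-slip datum $\bar u$ whose initial wall acceleration $\alpha_0=a_t(0)\in H^3$ is nonzero. Its layer moment $\bar M_0=\int_0^\infty\bar b\,dz$ satisfies, for small $t$,
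$$
\Big\|\bar M_0(t)+\tfrac4{3\sqrt\pi}t^{3/2}\alpha_0\Big\|_{H^1}\lesssim t^{5/2}. \tag{5.1}
$$
For every such datum, $\|D(t)\|_\infty/\varepsilon$ has a positive limit at each small fixed $t>0$.

Since $\alpha_0$ is quadratic in the datum, we may take $\bar u$ arbitrarily small in $H^s$. This settles the lower bound for $s>3/2$.

### 5.1 Interior oscillations

Fix a nonzero $\Psi\in C_c^\infty((-1,1)^2)$. For $0<\delta\le1$ and $\varepsilon\le1/2$, put
$$
\zeta=\nabla^\perp\Big[\varepsilon\delta\,\Psi\Big(\frac x\delta,\frac{y-1}{\varepsilon\delta}\Big)\Big],\qquad\tilde u=K\zeta .
$$

**Lemma 5.1.** *There are $\tau,\lambda,c_0>0$, depending only on $T$ and $\Psi$, with $\tau\le T$, such that $K\delta\le\lambda\varepsilon^{1/2}$ implies*
$$
\|(u-U)(\tau\delta^2)\|_{L^\infty(y\ge1/2)}\ge c_0K.
$$

*Proof.* Let $v$ be $u$ or $U$. The energy inequality gives $\|v\|^2+\int\|v_x\|^2\lesssim K^2\varepsilon\delta^2$. Let $\zeta'$ have the same form as $\zeta$, with another fixed profile. Only the entry $\partial_y\zeta_1'$ of its gradient has size $(\varepsilon\delta)^{-1}$, and its support has height $O(\varepsilon\delta)$. Since $\|v_2\|_X^2\le2\|v\|\|v_x\|$,
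$$
|\langle v\otimes v,\nabla\zeta'\rangle|\lesssim\delta^{-1}\|v\|^2+(\varepsilon\delta)^{-1/2}\|v\|^{3/2}\|v_x\|^{1/2}.
$$
For $\tau\le1$, the integral of this over $(0,\tau\delta^2)$ is $O(K\varepsilon\delta^2\lambda\tau^{3/4})$. The weak formulation gives
$$
|\langle v(t)-\tilde u,\zeta'\rangle|\lesssim K\varepsilon\delta^2(\tau+\lambda\tau^{3/4}),\qquad t\le\tau\delta^2.
$$
Apply this with $\zeta'=\delta^2\zeta_{xx}$ and $\zeta'=\delta^2\varepsilon^2\zeta_{yy}$ in the difference of the weak formulations tested with $\zeta$. We obtain
$$
\langle(u-U)(\tau\delta^2),\zeta\rangle=-K\tau\delta^2\|\varepsilon\zeta_y\|^2+O\big(K\varepsilon\delta^2(\tau^2+\lambda\tau^{3/4})\big).
$$
Here $\|\varepsilon\zeta_y\|^2\gtrsim\varepsilon$ and $\|\zeta\|_1\lesssim\varepsilon\delta^2$. Choose first $\tau$ and then $\lambda$ small. ∎

By scaling,
$$
\|\tilde u\|_{H^s}\lesssim K\varepsilon^{\frac12-s}\delta^{1-s},\qquad\|\operatorname{curl}\tilde u\|_{L^p_xL^q_y}\lesssim K\varepsilon^{\frac1q-1}\delta^{\frac1p+\frac1q-1}.
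$$
By (3.6), on $y\ge1/2$ at time $\tau\delta^2$ we have $|B|\le C_\ell\,\delta^{-1/2}(\varepsilon\delta)^\ell$. The constant depends on the datum only through a bound for its $H^1$ norm.

For $1\le s<3/2$, take $\delta=1$ and let $K$ be a small multiple of $\varepsilon^{s-1/2}$. This gives $\mathcal E_s\gtrsim\varepsilon^{s-1/2}$. Taking $K$ to be a small multiple of $\varepsilon^{1-1/q}$ shows that the exponent in (1.4) is optimal.

For $s<1$, fix $\varepsilon$ and an arbitrary $K$, and let $\delta\to0$. The $H^s$ norm tends to zero while the $H^1$ norm stays bounded. The error is at least $c_0K-o(1)$. Hence $\mathcal E_s=\infty$.

### 5.2 The logarithm at $s=3/2$

Here the layer displaces the outer flow vertically by $O(\varepsilon)$, and this displacement acts on a wall shear of size $\sqrt{\log(1/\varepsilon)}$.

*Step 1: the data.* Take $\bar u$ as above with $\|\bar u\|_{H^{3/2}}\le R/2$. Since $\alpha_0'\not\equiv0$, there is $\Gamma\in C_c^\infty(\mathbb R)$ with $\int\Gamma^2\alpha_0'\ne0$. Let $\gamma\in C_c^\infty(\mathbb R)$ be even, with $\gamma(y)=y^2/2$ for $|y|\le1$. Put $n=\lceil\frac12\log_2(1/\varepsilon)\rceil$, $h=2^{-n}\asymp\varepsilon^{1/2}$, and
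$$
\gamma_n(y)=n^{-1/2}\sum_{j=1}^n4^{-j}\gamma(2^jy),\qquad\tilde u=\bar u+\lambda\nabla^\perp\big(\Gamma(x)\gamma_n(y)\big).
$$
These are smooth no-slip data. Almost orthogonality gives $\|\gamma_n\|_{H^{5/2}}\lesssim1$, so $\|\tilde u\|_{H^{3/2}}\le R$ for a fixed small $\lambda>0$. Also $\tilde u\to\bar u$ in $H^1$ as $\varepsilon\to0$. Finally, $\|\omega(t)\|_\infty\lesssim\sqrt n$ by (3.2), and
$$
\omega(0)=-\lambda\sqrt n\,\Gamma+O(1)\quad\text{on }0<y<h .
$$
Let $e=\varepsilon+\sup_t\|D\|_\infty$. We show that $e\gtrsim\varepsilon\sqrt n$, and may assume $e\le\varepsilon\sqrt n$.

*Step 2: a test field.* Take $\chi\in C_c^\infty(\frac12,1)$ with $\chi\ge0$ and $\int\chi=1$, and put $\chi_h=h^{-1}\chi(\cdot/h)$. For a fixed $\varphi\in C_c^\infty(\mathbb R\times(0,T))$, test
$$
w_t+u\cdot\nabla w+w\cdot\nabla U-\Delta_\varepsilon w-\varepsilon^2U_{yy}+\nabla(p^\varepsilon-P)=0
$$
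with $\nabla^\perp\big(\varphi\int_0^y(\chi_h-\chi)\big)$. On the support of this field, $y\ge h/2$, so $|w|\lesssim e$ by (3.6).

Move all derivatives from $w$ to the test field, and use (3.1)–(3.3) and $|U_2|\le y\|U_x\|_\infty$. Apart from $\iiint\varphi\chi_hw_2\omega$, every term is at most a constant times
$$
e+e\,\varepsilon^2h^{-2}+e^2h^{-1}+\varepsilon^2h^{-3/2}\lesssim e.
$$
Hence $|\iiint\varphi\chi_hw_2\omega|\lesssim e$.

For $h/2<y<h$, incompressibility gives $w_2=-\varepsilon\partial_xM_0-\partial_xr$, where
$$
M_0=\int_0^\infty b\,dz,\qquad r=\int_0^yD_1\,dy'-\varepsilon\int_{y/\varepsilon}^\infty b\,dz=O(he).
$$
After integration by parts in $x$, the contribution of $r$ is $O(h^{1/2}e)$, because $\omega,\omega_x\in L^2_tL^2$ uniformly. With $\omega_h=\int\chi_h\omega\,dy$, we conclude that
$$
\varepsilon\Big|\iint\varphi\,\partial_xM_0\,\omega_h\,dx\,dt\Big|\le C_\varphi e. \tag{5.2}
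$$

*Step 3: the integral has size $\sqrt n$.* By Proposition 3.2, $\partial_xM_0\to\partial_x\bar M_0$ locally in $L^2$ for $t>0$. Also $|\omega_h|\lesssim\sqrt n$. Test the vorticity equation with $\Gamma\alpha_0'\chi_h$. Since $\int_0^t(\|U\|_\infty+\|U_x\|_\infty)\lesssim\sqrt t$,
$$
n^{-1/2}\int\Gamma\alpha_0'\,\omega_h(t)\,dx=-\lambda\int\Gamma^2\alpha_0'+O(\sqrt t)+o(1)\qquad(\varepsilon\to0).
$$
Choose $\varphi=t_1^{-5/2}\Gamma(x)\chi(t/t_1)$. By (5.1),
$$
n^{-1/2}\iint\varphi\,\partial_xM_0\,\omega_h=\frac{4\lambda}{3\sqrt\pi}\int\Gamma^2\alpha_0'\,dx\int t^{3/2}\chi(t)\,dt+O(\sqrt{t_1})+o(1).
$$
Fix $t_1$ so small that the right side stays away from zero as $\varepsilon\to0$. Then (5.2) gives $e\gtrsim\varepsilon\sqrt n$, and hence $\mathcal E_{3/2}(\varepsilon)\gtrsim\varepsilon\sqrt{\log(1/\varepsilon)}$. This completes the proof of Theorem 1.3. ∎

## References

[1] M. Cannone, M. C. Lombardo, M. Sammartino, Well-posedness of Prandtl equations with non-compatible data, *Nonlinearity* 26 (2013).

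[2] C. Cao, Y. Guo, Vanishing vertical viscosity in two-dimensional anisotropic Navier–Stokes equations with no-slip boundary conditions: an $L^p$ result, arXiv:2507.02794.

[3] S. Chen, Y. Wang, W. Zhang, Boundary layers and initial–boundary corner asymptotics for the 2D Navier–Stokes equations with vanishing vertical viscosity, arXiv:2609.37977.

[4] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).

[5] V. Galbiati, A. Mazzucato, R. Montalto, The vanishing viscosity limit and boundary layers for symmetric fluid flows with anisotropic viscosity, arXiv:2606.17629.

[6] T. Kato, Remarks on zero viscosity limit for nonstationary Navier–Stokes flows with boundary, in *Seminar on Nonlinear Partial Differential Equations*, Springer, 1984.

[7] S. Liang, P. Zhang, R. Zhu, Deterministic and stochastic 2D Navier–Stokes equations with anisotropic viscosity, *J. Differential Equations* 275 (2021); arXiv:1809.02803.

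[8] Y. Maekawa, On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane, *Comm. Pure Appl. Math.* 67 (2014).

[9] N. Masmoudi, The Euler limit of the Navier–Stokes equations, and rotating fluids with boundary, *Arch. Rational Mech. Anal.* 142 (1998).

[10] J. Nash, Continuity of solutions of parabolic and elliptic equations, *Amer. J. Math.* 80 (1958).

[11] M. Sammartino, R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier–Stokes equation on a half-space, I and II, *Comm. Math. Phys.* 192 (1998).

[12] T. Tao, Vanishing vertical viscosity limit of anisotropic Navier–Stokes equation with no-slip boundary condition, *J. Differential Equations* 265 (2018).

[13] S. Ukai, A solution formula for the Stokes equation in $\mathbb R^n_+$, *Comm. Pure Appl. Math.* 40 (1987).
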